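\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\n}{\mathbf N}

\begin{document}

\title{Half polarizations and Prym curves on Nikulin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen, Lelli-Chiesa and Verra proved that a general Prym curve on a Nikulin surface of genus $g$ determines the surface if $g=7$ or $g\geq 9$ (standard type), or if $g\geq 13$ (non-standard type), and that in genus $8$ the surfaces through it form a rational curve. We give a direct proof, which treats both types together and uses neither degenerations nor Gaussian maps. The \'etale double cover of the curve carries a special line bundle. A stability argument extends this bundle to the $K3$ cover of any other Nikulin surface of the same type and of Picard rank nine through the Prym curve. For $g\neq 8$, the $K3$ cover is then cut out by the equations of low degree of the embedded curve.
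\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of Mori and Mukai \cite{MM}, a recurring question on complex $K3$ surfaces has been how much of the surface is remembered by a hyperplane section. For general primitively polarized surfaces the answer is known. The map sending a pair (surface, section) to the class of the section in $\cM_g$ is birational onto its image for $g=11$ and $g\geq 13$, while a Fano threefold produces one-dimensional fibres for $g=12$, cf.~\cite{Mu1,Mu2,CLM}.

The same question can be asked for Prym curves, that is, pairs $(C,\eta)$ with $\eta\in\Pic^0C$ of order two. Their moduli space is denoted by $\cR_g$. The relevant surfaces are the polarized Nikulin surfaces $(Y,M,H)$, where $2M$ is the class of eight disjoint rational curves orthogonal to the polarization $H$. They are of standard or non-standard type, the second type requiring $g$ to be odd (cf.~\S\ref{ss:def}). Let $\cP_g^{\n,s}$ and $\cP_g^{\n,ns}$ be the moduli spaces of such surfaces together with a smooth curve $C\in|H|$. Taking the Prym curve $(C,M|_C)$ defines maps
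\[
\chi_g^s:\cP_g^{\n,s}\longrightarrow\cR_g,\qquad
\chi_g^{ns}:\cP_g^{\n,ns}\longrightarrow\cR_g .
\]
Farkas and Verra \cite{FV} studied $\chi^s_g$ for $g\leq7$. The purpose of this paper is to give a short proof of the two main results of Knutsen, Lelli-Chiesa and Verra \cite[Thms.~1.1 and 1.2]{KLV}.

\begin{thm}\label{thm:s}
For $g=7$ and $g\geq9$, the map $\chi_g^s$ is birational onto its image. For $g=8$, its general fibre is an irreducible rational curve.
\end{thm}

\begin{thm}\label{thm:ns}
For every odd $g\geq13$, the map $\chi_g^{ns}$ is birational onto its image.
\end{thm}

The proof in \cite{KLV} reduces birationality to finiteness through the theory of Gaussian maps and extensions of canonical curves \cite{CLM,W,ABS2}. Finiteness is then checked on three kinds of type II degenerations, chosen according to the genus and the type. Genus $8$ rests on the projective model of \cite{Ve}.

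Our argument stays on smooth surfaces. Let $S$ be the $K3$ cover of a very general $Y$, with involution $\iota$, and let $\Gamma\subset S$ be the \'etale double cover of $C$. The class of $\Gamma$ splits as $D+\iota^*D$, for a very ample class $D\neq\iota^*D$ that we call a \emph{half polarization}. The line bundle $D|_\Gamma$ has so many sections that it also extends to any second such cover $S'$ containing $\Gamma$. Thus $S$ and $S'$ lie in the same projective space. Since $2D-\Gamma=D-\iota^*D$ is not effective, every quadric through $\Gamma$ contains $S$. For $g\geq 10$ the surface $S'$ is an intersection of quadrics, so $S=S'$. In genus $9$ and $7$ one uses cubics and quartics instead. In genus $8$ there is one extra cubic, and the resulting pencil is the fibre. Apart from standard facts, the proof uses only the description of $\Pic S$ in \cite{vGS,GS} and Saint-Donat's theorems \cite{SD}.

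Several of the ideas come from earlier work. In the standard case the class $D$ appears in \cite{vGS}, and its effect on the Brill--Noether theory of $\Gamma$ was studied by Aprodu and Farkas \cite{AF} and by D'Evangelista and Lelli-Chiesa \cite{DL}. Lifting a special line bundle by destabilizing its Lazarsfeld--Mukai bundle is the method of \cite{La,GL,DM,LC}; see \cite{Ha} for recent developments. Divisibility of degrees limits the possible destabilizations here much as it does in Feyzbakhsh's work on Mukai's program \cite{Fe}. Recovering a $K3$ surface from a curve in an auxiliary projective model goes back to \cite{MM}, cf.~also \cite[\S3.3]{Ke}. Our contribution is to combine these ideas on the $K3$ cover, where no specialization is needed.

The method also applies to the compositions $m_g^{\n,s}$ and $m_g^{\n,ns}$ of the above maps with $\cR_g\to\cM_g$.

\begin{thm}\label{thm:m}
The map $m_g^{\n,s}$ is birational onto its image for $g=14$ and $g\geq16$. So is $m_g^{\n,ns}$ for $g=13$ and odd $g\geq17$.
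\end{thm}

This complement is not needed for Theorems \ref{thm:s} and \ref{thm:ns}. In the non-standard case it coincides with \cite[Thm.~1.3]{KLV}. In the standard case it adds genus $14$, which is excluded there, but it does not recover the genera $11$, $13$ and $15$.

\vspace{0.3cm}
\noindent{\it Organization of the paper.}
In \S\ref{sec:def} we state the results we quote and reduce to Picard rank nine. Half polarizations are studied in \S\ref{sec:half}, and the lifting result is proved in \S\ref{sec:lift}. Theorems \ref{thm:s} and \ref{thm:ns} follow in \S\ref{sec:recon}, and Theorem \ref{thm:m} in \S\ref{sec:m}.

\section{Nikulin surfaces and their $K3$ covers}\label{sec:def}

\subsection{Definitions and known results}\label{ss:def}
We work over $\mathbb C$ and write line bundles additively.

\begin{definition}
A \emph{primitively polarized Nikulin surface of genus $g$} is a triple $(Y,M,H)$, where $Y$ is a $K3$ surface, $2M\sim N_1+\dots+N_8$ for disjoint smooth rational curves $N_i$, and $H$ is a primitive nef class with $H^2=2g-2$ and $H\cdot N_i=0$. Let $\n$ be the lattice generated by $M$ and the $N_i$. The surface is \emph{standard} if $\ZZ H\oplus\n$ is primitive in $\Pic Y$, and \emph{non-standard} otherwise.
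\end{definition}

Take the double cover of $Y$ branched along the $N_i$ and contract the eight ramification curves. The result is a $K3$ surface $S$ with a symplectic involution $\iota$. This involution has eight fixed points, and $Y$ is the minimal resolution of $S/\iota$. A smooth curve $C\in|H|$ misses the $N_i$. Its inverse image $\Gamma\subset S$ is the connected \'etale double cover defined by $\eta=M|_C$, and has genus $2g-1$. We set $L:=\cO_S(\Gamma)$, so that $L^2=4g-4$.

Fix the genus and the type, and write $\chi:\cP\to\cR_g$ for the corresponding map. We regard a point of $\cP$ as an isomorphism class of triples $(S,\iota,\Gamma)$. Its image under $\chi$ is the class of $(\Gamma,\iota|_\Gamma)$. We say that the point has \emph{rank nine} if $\rk\Pic Y=9$. The variety $\cP$ is irreducible, and the points of rank nine form the complement of countably many proper closed subsets, cf.~\cite[Prop.~2.3]{vGS} and \cite[\S3]{Do}.

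\begin{thm}[{\cite[Prop.~2.2]{vGS}, \cite[Cor.~2.2]{GS}}]\label{thm:pic}
At a point of rank nine, $L$ is ample, the lattice $E:=L^\perp\subset\Pic S$ is isometric to $E_8(-2)$, and $\iota^*=-1$ on $E$. In the standard case, $L$ is primitive and $\Pic S$ is generated by $E$ and a class $(L+w)/2$ with $w\in E$. In the non-standard case, $\Pic S=\ZZ\frac L2\oplus E$.
\end{thm}

\begin{thm}[{\cite[Thms.~3.1, 5.2, 6.1, 7.2]{SD}}]\label{thm:sd}
Let $D$ be an ample class on a $K3$ surface, with $D^2=2n-2\geq4$, such that all members of $|D|$ are integral. Then $|D|$ embeds the surface in $\PP^n$. The image is a quartic if $n=3$, a complete intersection of a quadric and a cubic if $n=4$, and an intersection of quadrics if $n\geq5$.
\end{thm}

The integrality assumption excludes all the exceptions in \cite{SD}. Indeed, in those exceptions either $|D|$ has a member containing twice a curve of genus two, or there is an elliptic curve $F$ with $F\cdot D=2$, or with $F\cdot D=3$ and $n\geq5$. In the last two cases $D-F$ is effective by Riemann--Roch.

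\subsection{Reduction to rank nine}\label{ss:red}
We will compare two points of rank nine in the same fibre of $\chi$. The next two lemmas show that this is enough, and that the involution can be ignored once the surface is known.

\begin{lemma}\label{lemma:dense}
Let $\varphi$ be a morphism from $\cP$ to a variety. The points of rank nine are Zariski dense in the fibre over a very general point of $\varphi(\cP)$. In particular, if $\varphi$ is injective on the points of rank nine, then it is birational onto its image.
\end{lemma}

\begin{proof}
A general fibre has pure dimension and meets a given proper closed subset of $\cP$ in smaller dimension. Apply this to the countably many subsets where the Picard rank jumps. For the last assertion, a very general fibre is then a single point, and we are in characteristic zero.
\end{proof}

\begin{lemma}\label{lemma:inv}
If two symplectic involutions of a $K3$ surface preserve a smooth ample curve and agree on it, then they are equal.
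\end{lemma}

\begin{proof}
Their product preserves an ample class, so it has finite order. At a point of the curve its differential has determinant $1$ and an eigenvalue $1$, hence is the identity. An automorphism of finite order with trivial differential at a fixed point is trivial.
\end{proof}

\section{Half polarizations}\label{sec:half}

From now on $g\geq7$ in the standard case and $g\geq13$ in the non-standard case. Define integers $k$, $n$ and $b$ as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
 & k & n=(g+1-k)/2 & b\\ \hline
\text{standard, $g$ even} & 1 & g/2\geq4 & n\\
\text{standard, $g$ odd} & 2 & (g-1)/2\geq3 & n\\
\text{non-standard} & 4 & (g-3)/2\geq5 & n+2
\end{array}
\]
Let $(S,\iota,\Gamma)$ have rank nine. By Theorem \ref{thm:pic}, the \emph{degree}
\[
\deg x:=\frac{x\cdot L}{2g-2}
\]
of any $x\in\Pic S$ is an integer, and $\deg L=2$. Since $L$ is ample, every effective divisor of degree one is integral, and no nonzero class of degree $\leq0$ is effective.

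\begin{definition}
A \emph{half polarization} is a class $D\in\Pic S$ with $\deg D=1$ and $D^2=2n-2$.
\end{definition}

Equivalently, $D=(L+v)/2$ with $v\in E$ and $v^2=-4k$. Note that $\iota^*D=L-D$ is then a half polarization too.

\begin{lemma}\label{lemma:lattice}
Half polarizations exist, and every class $x$ of degree one satisfies $x^2\leq2b-2$.
\end{lemma}

\begin{proof}
Write $x=(L+w)/2$ with $w\in E$, so that $x^2=g-1+w^2/4$. As $x$ varies, $w$ runs through one coset of $2E$ in $E$.

In the non-standard case this coset is $2E$. Hence $x^2\leq g-1=2b-2$, and we obtain a half polarization from $w=2u$ with $u^2=-4$.

In the standard case the coset is nonzero. Hence $x^2<g-1$, and as $x^2$ is even, $x^2\leq g-1-k=2n-2$. Each nonzero class of $E_8/2E_8$ contains a vector of norm $2$ or $4$ (there are $120$ and $135$ such classes). So we may choose $w^2\in\{-4,-8\}$. Then $x^2\in\{g-2,g-3\}$, and $x^2=2n-2$ by parity.
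\end{proof}

Set $\delta:=4$ if $n=3$, $\delta:=3$ if $n=4$, and $\delta:=2$ if $n\geq5$.

\begin{lemma}\label{lemma:model}
Let $D$ be any half polarization.
\begin{itemize}
\item[(a)] The system $|D|$ embeds $S$ in $\PP^n$ as an intersection of hypersurfaces of degree $\delta$.
\item[(b)] The restriction $H^0(S,D)\to H^0(\Gamma,D|_\Gamma)$ is an isomorphism.
\item[(c)] If $g\neq8$, then $H^0(S,\delta D-L)=0$. If $g=8$, then $|3D-L|$ consists of a single curve $R$, which is a rational normal quartic in $\PP^4$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D=(L+v)/2$.

(a) By Riemann--Roch $|D|$ is nonempty. Its members are integral, so $D$ is nef. If $D$ is not ample, it is orthogonal to a $(-2)$-curve $(aL+w)/2$, where $a\geq1$ is the degree of the curve and $w\in E$. Then $v\cdot w=-4a(g-1)$ and $w^2=-8-4a^2(g-1)$. The Cauchy--Schwarz inequality $(v\cdot w)^2\leq v^2w^2$ becomes
\[
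a^2(g-1)(g-1-k)\leq2k .
\]
This is absurd, as the left side is at least $24$. So $D$ is ample and Theorem \ref{thm:sd} applies.

(b) The class $L-D=\iota^*D$ is ample, so $H^0(D-L)=H^1(D-L)=0$.

(c) If $n\geq5$, then $2D-L=v$ is a nonzero class of degree zero, hence is not effective.

If $n=4$, then $g=8$ or $9$, and $3D-L=(L+3v)/2$ has degree one and square $g-1-9k$. For $g=9$ the square is $-10$, which is impossible for an integral curve. For $g=8$ it is $-2$, so by Riemann--Roch the class is that of a smooth rational curve $R$, with $h^0(R)=1$. We have $D\cdot R=4$, and $R$ spans $\PP^4$ because $D-R=-v$ is not effective.

If $n=3$, then $g=7$, and $4D-L=L+2v$ has degree two and square $-8$. An effective divisor of degree two has square at least $-4$, unless it is twice a curve. The latter case cannot occur because $L$ is primitive.
\end{proof}

\section{Lifting line bundles from curves}\label{sec:lift}

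In this section $S$ is any projective $K3$ surface and $\Gamma\subset S$ is a smooth irreducible curve of genus $\gamma\geq2$. We are given positive integers $d$ and $b$ such that, for all $x\in\Pic S$,
\begin{equation}\label{eq:hyp}
d \text{ divides } x\cdot\Gamma,\qquad\text{and}\qquad x^2\leq2b-2\ \text{ if }\ x\cdot\Gamma=d .
\end{equation}
For a coherent sheaf $F$ on $S$ set
\[
\deg F:=c_1(F)\cdot\Gamma/d\in\ZZ,\qquad s(F):=\chi(F)-\rk F .
\]
A torsion-free sheaf is \emph{stable} if all its nonzero subsheaves of smaller rank have smaller slope $\deg/\rk$. We need two standard facts, which hold even if $\Gamma$ is not ample.

First, nonzero endomorphisms of a stable sheaf $F$ are injective, so $F$ is simple. Riemann--Roch and Serre duality then give Mukai's inequality
\begin{equation}\label{eq:mukai}
2\rk(F)\,s(F)-c_1(F)^2=\chi(F,F)\leq2 .
\end{equation}
Second,
\begin{equation}\label{eq:triv}
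\text{a globally generated torsion-free sheaf of degree $\leq0$ is trivial.}
\end{equation}
Indeed, the determinant of such a sheaf $F$ is nef, hence trivial by the Hodge index theorem. So $\rk F$ generically independent sections of $F$ trivialize $F^{\vee\vee}$, and therefore also $F$.

Let $B$ be a vector bundle on $\Gamma$ with $\chi(B)=0$, such that $B$ and $B':=\omega_\Gamma\otimes B^\vee$ are globally generated. Put $r:=h^0(B)=h^0(B')$. The \emph{Lazarsfeld--Mukai bundle} $G$ is the dual of the kernel of $H^0(B')\otimes\cO_S\to B'$, cf.~\cite{La}. By construction $H^0(G^\vee)=0$, and dualizing gives
\begin{equation}\label{eq:LM}
0\longrightarrow\cO_S^{\oplus r}\longrightarrow G\longrightarrow B\longrightarrow0 .
\end{equation}
Thus $c_1(G)=(\rk B)\Gamma$ and $\rk G=s(G)=r$. As $H^1(\cO_S)=0$, the bundle $G$ is globally generated.

\begin{lemma}\label{lemma:split}
Assume that $\deg G=2$ and $c_1(G)^2<2r^2-2$. Then $G$ has a saturated, hence locally free, subsheaf $G_1$ of degree one and rank $r_1\leq r/2$ such that
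\[
r_1(r-r_1)\leq b\qquad\text{and}\qquad \chi(G_1)\geq r+r_1-\frac{b}{r-r_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mukai}, $G$ is not stable. Among the nonzero proper saturated subsheaves of slope at least $2/r$, choose one of minimal rank and call it $G_1$. Set $G_2:=G/G_1$ and $r_i:=\rk G_i$.

By \eqref{eq:triv} and $H^0(G^\vee)=0$, every nonzero torsion-free quotient of $G$ has positive degree. Hence $\deg G_1=\deg G_2=1$ and $r_1\leq r/2$. For the same reason $G_2$ is stable. So is $G_1$, since a subsheaf of smaller rank and positive degree would, after saturation, contradict minimality.

Now \eqref{eq:hyp} and \eqref{eq:mukai} give $s(G_i)\leq b/r_i$. Therefore
\[
r=s(G_1)+s(G_2)\leq\frac b{r_1}+\frac b{r_2}=\frac{br}{r_1r_2},
\]
which is the first inequality. The second follows from $\chi(G_1)=r_1+r-s(G_2)$.
\end{proof}

\begin{proposition}\label{prop:lift}
Assume \eqref{eq:hyp} with $d=\gamma-1$. Let $A\in\Pic^{\gamma-1}\Gamma$ be such that $A$ and $\omega_\Gamma-A$ are globally generated, and assume that $r:=h^0(A)$ satisfies
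\begin{equation}\label{eq:num}
r^2>\gamma\qquad\text{and}\qquad 2r-4>b .
\end{equation}
Then $A\simeq D|_\Gamma$ for some $D\in\Pic S$ with $D^2=2r-4$.
\end{proposition}

\begin{proof}
Lemma \ref{lemma:split} applies to $B=A$. If $r_1\geq2$, then $r_1(r-r_1)\geq2(r-2)>b$. Hence $G_1$ is a line bundle $D$, with $D\cdot\Gamma=\gamma-1$. Since $H^0(-D)=0$, the map $D|_\Gamma\to A$ induced by \eqref{eq:LM} is nonzero. Both line bundles lie in $\Pic^{\gamma-1}\Gamma$, so this map is an isomorphism.

As $H^2(D)=H^0(D-\Gamma)=0$, we have $\chi(D)\leq h^0(D)\leq r$. On the other hand, $\chi(D)\geq r+1-b/(r-1)>r-1$. So $\chi(D)=r$, that is, $D^2=2r-4$.
\end{proof}

\section{Reconstructing Nikulin surfaces from Prym curves}\label{sec:recon}

Fix a point $(S,\iota,\Gamma)\in\cP$ of rank nine and a half polarization $D$, and embed $\Gamma\subset S\subset\PP^n$ by $|D|$.

\subsection{The birational cases}\label{ss:bir}
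Any other point in the same fibre of $\chi$ can be written as $(S',\iota',\Gamma)$, with $\iota'|_\Gamma=\iota|_\Gamma$.

\begin{proposition}\label{prop:recon}
Assume that $(S',\iota',\Gamma)$ has rank nine. Then the embedding $\Gamma\subset\PP^n$ extends to an embedding $S'\subset\PP^n$ given by a half polarization. If $g\neq8$, then $S'=S$ and $\iota'=\iota$.
\end{proposition}

\begin{proof}
Set $A:=D|_\Gamma$. By Lemma \ref{lemma:model}, both $A$ and $\omega_\Gamma-A=(\iota^*D)|_\Gamma$ are globally generated, and $h^0(A)=n+1$. We apply Proposition \ref{prop:lift} on the surface $S'$, with $\gamma=2g-1$ and $r=n+1$. Condition \eqref{eq:hyp} holds by Lemma \ref{lemma:lattice}. Condition \eqref{eq:num} holds because
\[
\begin{array}{lll}
\gamma\leq4n+1<(n+1)^2, & b=n<2n-2 & \text{(standard, $n\geq3$)},\\[2pt]
\gamma=4n+5<(n+1)^2, & b=n+2<2n-2 & \text{(non-standard, $n\geq5$)}.
\end{array}
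\]
So $A$ is the restriction of a half polarization $D'$ of $S'$. By Lemma \ref{lemma:model}(b) we have $H^0(S',D')\simeq H^0(A)\simeq H^0(S,D)$, and the first assertion follows.

Let $g\neq8$. A hypersurface of degree $\delta$ containing $S'$ contains $\Gamma$, and hence contains $S$ by Lemma \ref{lemma:model}(c). These hypersurfaces cut out $S'$, by Lemma \ref{lemma:model}(a). Thus $S=S'$, and $\iota=\iota'$ by Lemma \ref{lemma:inv}.
\end{proof}

Together with Lemma \ref{lemma:dense}, this proves Theorem \ref{thm:ns}, and Theorem \ref{thm:s} for $g\neq8$. In the non-standard case the inequality $b<2n-2$ is equivalent to $g\geq13$, a bound which is optimal by \cite[Thm.~1.1]{KLV2}.

\subsection{The case of genus $8$}\label{ss:8}
Here the fibre is an anticanonical pencil on the blow-up of a quadric threefold along a rational normal quartic. Symmetries exchanging the two contractions of such a threefold also occur in \cite{Pr}.

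\begin{proposition}\label{prop:8}
A general fibre of $\chi_8^s$ is an irreducible rational curve.
\end{proposition}

\begin{proof}
The number of components, the dimension and the geometric genus of the fibres are generically constant, so it is enough to treat a very general fibre $\Phi$. By Lemma \ref{lemma:dense} the points of rank nine are dense in $\Phi$, and we may assume that $(S,\iota,\Gamma)\in\Phi$.

\smallskip
\emph{Step 1: the pencil.}
The surface $S\subset\PP^4$ is the intersection of a quadric $Q$ and a cubic. As $H^0(2D-L)=0$, the quadric $Q$ is the only one through $\Gamma$. It is smooth, since otherwise a hyperplane section of rank at most two would give a non-integral member of $|D|$.

Let $p:X\to Q$ be the blow-up along the quartic $R$ of Lemma \ref{lemma:model}(c). Let $e$ be the exceptional divisor, $h:=p^*\cO_Q(1)$ and $h':=2h-e$. The ideal of $R$ in $\PP^4$ is generated by six quadrics. Hence $|h'|$ defines a morphism $p':X\to\PP^4$, and $(p,p')$ embeds $X$ in $\PP^4\times\PP^4$. In particular $-K_X=h+h'$ is ample.

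We identify $\Gamma\subset S$ with their strict transforms. Then $S\in|-K_X|$ and
\[
h|_S=D,\qquad h'|_S=2D-R=\iota^*D,\qquad -K_X|_S=L .
\]
Since $H^1(\cO_X)=0$, the anticanonical divisors through $\Gamma$ form a pencil $\{S_t\}_{t\in\PP^1}$ with base scheme $\Gamma$ and with $S_0=S$. We observe:
\begin{itemize}
\item[$(*)$] every smooth complete intersection $T\subset\PP^4$ of a quadric and a cubic that contains $p(\Gamma)$ is the isomorphic image under $p$ of some $S_u$.
\end{itemize}
Indeed, the quadric is $Q$, and the cubic either contains $S$ or cuts out $\Gamma+R$ on it. So $R\subset T$, and the strict transform of $T$ belongs to the pencil.

\smallskip
\emph{Step 2: $\iota$ extends to $X$.}
The restriction $H^0(X,h')\to H^0(S,\iota^*D)$ has kernel $H^0(-h)=0$, and both spaces have dimension five. We may therefore choose coordinates on the second $\PP^4$ so that $p'=p\circ\iota$ on $S$. The involution $\sigma$ exchanging the factors of $\PP^4\times\PP^4$ then restricts to $\iota$ on $S$. We claim that $\sigma(X)=X$.

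For general $t$ the surface $S_t$ is smooth and is embedded by both $p$ and $p'$, because this is so for $t=0$. The image $p'(S_t)$ is a nondegenerate sextic $K3$ surface, hence a complete intersection of a quadric and a cubic, and it contains $p'(\Gamma)=p(\Gamma)$. By $(*)$ there is an isomorphism $j:S_t\to S_u$ with $p\circ j=p'$, and thus $j|_\Gamma=\iota|_\Gamma$. We have $j^*h=h'$, and $\Gamma\sim h+h'$ on both surfaces, so $j^*h'=h$. Hence $p'\circ j$ and $p$ are embeddings of $S_t$ given by the same complete linear system. They agree on $\Gamma$, whose image spans $\PP^4$, so they are equal. Therefore $j=\sigma|_{S_t}$ and $\sigma(S_t)\subset X$, which proves the claim.

\smallskip
\emph{Step 3: $\sigma$ preserves every $S_t$.}
The Betti numbers of $X$ are $1,0,2,0,2,0,1$. Since $\sigma$ exchanges $h$ and $h'$, it has trace zero on $H^2$ and, by duality, on $H^4$. Its Lefschetz number is therefore $2$. If its fixed locus were finite, it would consist of exactly two points; but it contains the eight fixed points of $\iota$. So $\sigma$ fixes a curve pointwise. This curve misses $\Gamma$, on which $\iota$ acts freely, and meets each ample divisor $S_t$. The members $S_t$ and $\sigma(S_t)$ of the pencil thus share a point outside the base locus, and so they coincide.

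\smallskip
\emph{Step 4: the fibre.}
Let $U\subset\PP^1$ parametrize the smooth $S_t$. The sign by which $\sigma$ acts on $H^0(\omega_{S_t})$ is constant on $U$, so $\sigma|_{S_t}$ is symplectic. The resolved quotients of the triples $(S_t,\sigma,\Gamma)$ form a smooth family of polarized Nikulin surfaces over $U$. They are primitively polarized and standard, since these conditions are invariant under deformation. We obtain a morphism $\mu:U\to\Phi$. By Proposition \ref{prop:recon}, $(*)$ and Lemma \ref{lemma:inv}, its image contains every point of rank nine of $\Phi$, and is therefore dense.

It remains to see that $\mu$ is not constant. If $\mu(t)=\mu(0)$, then $p(S_t)$ is the image of a morphism $S\to\PP^4$ that is given by a complete linear system and restricts on $\Gamma$ to $p\circ\alpha$, for some $\alpha\in\Aut\Gamma$. Such a morphism is determined by its line bundle and by $\alpha$. This leaves only countably many values of $t$.
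\end{proof}

The proof of Theorem \ref{thm:s} is now complete.

\section{Forgetting the two-torsion point}\label{sec:m}

In the standard case below we use the Lazarsfeld--Mukai bundle of a rank two bundle on the curve, a construction employed in \cite{Vo,ABS1}.

\begin{proof}[Proof of Theorem \ref{thm:m}]
Take two points of rank nine of $\cP$, with Nikulin surfaces $(Y,M,H)$ and $(Y',M',H')$ and with the same curve $C$. Set $\eta:=M|_C$ and $\eta':=M'|_C$. By Proposition \ref{prop:recon} and Lemma \ref{lemma:dense}, we must show that $\eta=\eta'$.

It suffices to show that $\omega_C+\eta$ is the restriction of a line bundle on $Y'$. Indeed, as $\omega_C=H'|_C$, the same is then true of $\eta$. A class restricting to $\eta$ lies in $(H')^\perp$, which is the lattice $\n$ of $Y'$ by \cite[Prop.~2.1]{GS}. This lattice restricts to $\{0,\eta'\}$, and $\eta\neq0$.

\smallskip
\emph{The non-standard case.}
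By \cite[Cor.~2.1, Prop.~3.5]{GS}, cf.~also \cite[Prop.~2.3]{KLV2}, the surface $Y$ carries globally generated line bundles
\[
\Theta_j=\tfrac12\Big(H-\sum_{i\in I_j}N_i\Big),\qquad j=1,2,
\]
where $I_1\sqcup I_2=\{1,\dots,8\}$ and $|I_j|\in\{2,4,6\}$. Their restrictions $\theta_j$ to $C$ are theta-characteristics, with $\theta_1+\theta_2=\omega_C+\eta$ and $h^0(\theta_j)\geq\chi(\Theta_j)\geq(g+1)/4$.

The group $\Pic Y'$ is generated by $\n$ and a class like $\Theta_1$, so $g-1$ divides $x\cdot C$ for all $x\in\Pic Y'$. If $x\cdot C=g-1$, then $x^2<(g-1)/2$, by the Hodge index theorem and the primitivity of $H'$. Thus $C\subset Y'$ satisfies \eqref{eq:hyp} with $d=g-1$ and $b=\lfloor(g+1)/4\rfloor$. Put $r:=h^0(\theta_j)$. For $g=13$ we have $r\geq4$ and $b=3$. For $g\geq17$ we have $r\geq5$ and $r\geq(g+1)/4\geq b$. In both cases \eqref{eq:num} holds, so $\theta_1$ and $\theta_2$ extend to $Y'$ by Proposition \ref{prop:lift}.

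\smallskip
\emph{The standard case.}
Let $f:\Gamma\to C$ be the cover defined by $\eta$, let $D$ be a half polarization on the $K3$ cover of $Y$, and set $A:=D|_\Gamma$ and $B:=f_*A$. Then $B$ has rank two, $\chi(B)=0$ and $r:=h^0(B)=n+1$. It is globally generated because $A$ is very ample, and semistable because $f^*B=A\oplus\iota^*A$. Moreover $\omega_C\otimes B^\vee\simeq f_*\iota^*A\simeq B$. The push-forward to $Y$ of a general curve in $|D|$ misses the $N_i$ and has intersection $2g-2$ with $H$, so it lies in $|H|$. Hence
\[
\det B=\Nm(A)+\eta=\omega_C+\eta .
\]

The curve $C\subset Y'$ satisfies \eqref{eq:hyp} with $d=2g-2$ and $b=g$. Let $G$ be the Lazarsfeld--Mukai bundle of $B$ on $Y'$; it has degree two. For $g=14$ and $g\geq16$ we have $g<3(r-3)$. This gives $4g<12r-36\leq r^2$, so $c_1(G)^2=8g-8<2r^2-2$. Lemma \ref{lemma:split} now yields $G_1\subset G$ with $r_1\leq2$ and
\[
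\chi(G_1)>r+r_1-3\geq2r_1 .
\]
Let $G_0\subset\cO_{Y'}^{\oplus r}$ and $B_1\subset B$ be the kernel and the image of $G_1\to B$. As $\deg G_1>0$, we have $B_1\neq0$.

Suppose that $B_1$ has rank one on $C$. Then $\deg G_0=0$, so the torsion-free sheaf $\cO_{Y'}^{\oplus r}/G_0\subset G/G_1$ is trivial by \eqref{eq:triv}. Hence $G_0\simeq\cO_{Y'}^{\oplus r_1}$. The semistability of $B$ then gives $\chi(G_1)=2r_1+\chi(B_1)\leq2r_1$, a contradiction.

So $B_1$ has rank two and $r_1=2$. The map $G_1|_C\to B$ is then an injection between bundles of the same rank and degree on $C$, hence an isomorphism. Thus $\omega_C+\eta=(\det G_1)|_C$, as required.
\end{proof}

\begin{thebibliography}{KLV2}

\bibitem[AF]{AF} M.~Aprodu, G.~Farkas, \emph{Green's conjecture for general covers}, arXiv:1105.3933.

\bibitem[ABS1]{ABS1} E.~Arbarello, A.~Bruno, E.~Sernesi, \emph{Mukai's program for curves on a $K3$ surface}, Algebr. Geom. \textbf{1} (2014), 532--557.

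\bibitem[ABS2]{ABS2} E.~Arbarello, A.~Bruno, E.~Sernesi, \emph{On hyperplane sections of $K3$ surfaces}, Algebr. Geom. \textbf{4} (2017), 562--596.

\bibitem[CLM]{CLM} C.~Ciliberto, A.~F.~Lopez, R.~Miranda, \emph{Projective degenerations of $K3$ surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. \textbf{114} (1993), 641--667.

\bibitem[DL]{DL} S.~D'Evangelista, M.~Lelli-Chiesa, \emph{Double covers of curves on Nikulin surfaces}, arXiv:2305.06128.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized $K3$ surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem[DM]{DM} R.~Donagi, D.~R.~Morrison, \emph{Linear systems on $K3$-sections}, J. Differential Geom. \textbf{29} (1989), 49--64.

\bibitem[FV]{FV} G.~Farkas, A.~Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. \textbf{354} (2012), 465--496.

\bibitem[Fe]{Fe} S.~Feyzbakhsh, \emph{Mukai's program (reconstructing a $K3$ surface from a curve) via wall-crossing}, I and II, arXiv:1710.06692 and arXiv:2006.08410.

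\bibitem[GS]{GS} A.~Garbagnati, A.~Sarti, \emph{Projective models of $K3$ surfaces with an even set}, Adv. Geom. \textbf{8} (2008), 413--440.

\bibitem[vGS]{vGS} B.~van Geemen, A.~Sarti, \emph{Nikulin involutions on $K3$ surfaces}, Math. Z. \textbf{255} (2007), 731--753.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, \emph{Special divisors on curves on a $K3$ surface}, Invent. Math. \textbf{89} (1987), 357--370.

\bibitem[Ha]{Ha} R.~Haburcak, \emph{Harmonically lifting linear series from curves to $K3$ surfaces}, arXiv:2610.40074.

\bibitem[Ke]{Ke} M.~Kemeny, \emph{Stable maps and singular curves on $K3$ surfaces}, arXiv:1507.00230.

\bibitem[KLV]{KLV} A.~L.~Knutsen, M.~Lelli-Chiesa, A.~Verra, \emph{Half Nikulin surfaces and moduli of Prym curves}, J. Inst. Math. Jussieu \textbf{20} (2021), 1547--1584. Statements are quoted from arXiv:1708.07339.

\bibitem[KLV2]{KLV2} A.~L.~Knutsen, M.~Lelli-Chiesa, A.~Verra, \emph{Moduli of non-standard Nikulin surfaces in low genus}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 361--384.

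\bibitem[La]{La} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[LC]{LC} M.~Lelli-Chiesa, \emph{Generalized Lazarsfeld--Mukai bundles and a conjecture of Donagi and Morrison}, Adv. Math. \textbf{268} (2015), 529--563.

\bibitem[MM]{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 334--353.

\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Curves and $K3$ surfaces of genus eleven}, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 189--197.

\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Fano $3$-folds}, London Math. Soc. Lecture Note Ser. \textbf{179}, Cambridge Univ. Press, 1992, 255--263.

\bibitem[Pr]{Pr} Yu.~Prokhorov, \emph{$G$-Fano threefolds, II}, Adv. Geom. \textbf{13} (2013), 419--434.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

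\bibitem[Ve]{Ve} A.~Verra, \emph{Geometry of genus $8$ Nikulin surfaces and rationality of their moduli}, arXiv:1509.03364.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Sur l'application de Wahl des courbes satisfaisant la condition de Brill--Noether--Petri}, Acta Math. \textbf{168} (1992), 249--272.

\bibitem[W]{W} J.~Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. \textbf{6} (1997), 481--511.

\end{thebibliography}

\end{document}
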